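\documentclass[leqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}
\title{Symmetric families of non-holomorphic Maa\ss-Jacobi forms are Saito-Kurokawa lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the formal Fourier-Jacobi series whose coefficients are Maa\ss-Jacobi cusp forms of a fixed non-holomorphic type. For every positive definite even lattice, a series of this kind with the symmetries of an orthogonal modular form is the Saito-Kurokawa lift of its first coefficient. No convergence is assumed, and one spectral parameter is excluded in rank~1. It follows that a symmetric series of harmonic Maa\ss-Jacobi forms with cuspidal shadows is the sum of a lift and a weakly holomorphic series.
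\end{abstract}

\section{Introduction}

A holomorphic Siegel modular form of degree~2 is encoded by a sequence $\phi_0,\phi_1,\phi_2,\dots$ of Jacobi forms. The forms with $\phi_m=\phi_1|V_m$ make up the Spezialschar of Maa\ss\ \cite{Ma79}, whose description is the central step in the proof of the Saito-Kurokawa conjecture \cite{EZ85}. Gritsenko \cite{Gr94} and Sugano \cite{Su95} extended this lift to the groups $\mathrm{O}(2,N+2)$, where the indices are lattices of rank~$N$. Lifts are rare: in the Siegel case their number grows linearly with the weight, and the number of all forms grows cubically. The sequences that come from arbitrary Siegel forms were characterized by Bruinier and Raum \cite{BR15}, following Aoki \cite{Ao00}: it suffices that the Fourier coefficients have the evident symmetry. See \cite{Po24} for another proof and \cite{LW25} for orthogonal groups.

Real analytic Jacobi forms were studied by Berndt and Schmidt \cite{BS98}, Pitale \cite{Pi09}, and Bringmann and Richter \cite{BR10}. Conley and Raum \cite{CR16} treated indices of every rank and singled out the semi-holomorphic forms. One reason for their interest is the hope for a Fourier-Jacobi theory of real analytic and mock Siegel modular forms. A limit process of Kohnen \cite{Ko94}, developed in \cite{BRR12}, extracts semi-holomorphic forms from certain real analytic Siegel forms, and Raum and Richter \cite{RR19} constructed a lift in the opposite direction. This leaves the question that \cite{BR15} answers in the holomorphic case: what are all the sequences of real analytic Jacobi forms that have the required symmetry?

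We answer this question for cusp forms and arbitrary lattices. The answer is unlike the holomorphic one: \emph{every symmetric sequence is a lift}. The Maa\ss\ relations are thus a consequence of symmetry, and the sequence is determined by its first member. We assume no bound on $\phi_m$ in terms of $m$, and we need the symmetry only for Fourier indices of positive discriminant. The result is stated in Section~\ref{sec:forms} as Theorem~\ref{thm:main}. It covers skew-holomorphic forms, and through them harmonic forms of exponential growth: by Corollary~\ref{cor:mock}, lifts account for all cuspidal shadows of symmetric series of mock Jacobi forms.

For convergent series, non-holomorphic lifts appear in \cite{DI96,Bo98,Mi04}. It is also a familiar principle that an automorphic representation with a small local component is a theta lift; see \cite{PS83,Li97} and, through Arthur's classification, \cite{BMM17}. These results start from an automorphic form on the large group. A formal series does not provide one, and our proof uses no automorphic forms other than the $\phi_m$ and their elliptic counterparts.

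In Section~\ref{sec:coefficients} we show that a non-holomorphic Maa\ss-Jacobi form is determined by its coefficients of positive discriminant in one residue class. In Section~\ref{sec:relations} we deduce the theorem from the fact that these coefficients depend only on local data. For $N\ge 2$ this fact comes from strong approximation.

In rank~1, which includes the Siegel and paramodular groups, the stabilizer of a Fourier index is a torus and class groups of real quadratic orders intervene. Section~\ref{sec:hecke} removes them. It compares two recursions along a tower of discriminants $Dp^{2j}$. The first is the recursion of Andrianov and Sugano \cite{An74,Su85}. The second comes from the Hecke theory of Jacobi forms, and it is available because, as Dirichlet observed, real quadratic class numbers are bounded in such towers.

We do not treat Eisenstein series, or the spectral parameter of unary theta series in rank~1. Nor do we classify the weakly holomorphic series that remain in Corollary~\ref{cor:mock}.

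\section{Symmetric families of Maa\ss-Jacobi forms}
\label{sec:forms}

Let $L$ be a positive definite even lattice of rank $N\ge1$, with bilinear form $(\,\cdot\,,\cdot\,)$, quadratic form $Q(\lambda):=(\lambda,\lambda)/2$, and dual $L'$. Let $\tau=x+iy\in\HS$ and $z\in L\otimes\CC$. Write $e(w):=e^{2\pi i w}$, $q:=e(\tau)$, and $\zeta^r:=e((r,z))$. Fix $k\in\ZZ$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\RR)$ and $\lambda,\mu\in L$, the slash action of weight $k$ and index $m\ge1$ is
\begin{align*}
 (\phi|\gamma)(\tau,z)&:=(c\tau+d)^{-k}\,e\Bigl(\frac{-mc\,Q(z)}{c\tau+d}\Bigr)\,\phi\Bigl(\gamma\tau,\frac{z}{c\tau+d}\Bigr),\\
 (\phi|[\lambda,\mu])(\tau,z)&:=e\bigl(mQ(\lambda)\tau+m(\lambda,z)\bigr)\,\phi(\tau,z+\lambda\tau+\mu).
\end{align*}

Set $\kappa:=k-N/2$ and fix a spectral parameter $\nu\in\CC$. In terms of the $W$-Whittaker function, put
\[
 W(v):=|v|^{-\kappa/2}\,e^{2\pi v}\,W_{\mathrm{sgn}(v)\kappa/2,\,\nu}(4\pi|v|)\qquad(v\in\RR\setminus\{0\}).
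\]
By a \emph{Maa\ss\ form} we mean a Maa\ss\ cusp form of weight $\kappa$ and parameter $\nu$ for some congruence subgroup. The automorphy factor is $(c\tau+d)^\kappa$, with the theta multiplier if $N$ is odd. Such a form has an expansion $\sum_{\delta\neq0}c(\delta)W(\delta y)e(\delta\tau)$. The rational numbers $\delta$ with $c(\delta)\ne0$ are its \emph{exponents}. Rational translations and positive rational dilations of $\tau$ preserve the space of Maa\ss\ forms. Hence so does restricting the exponents by a congruence condition.

\begin{definition}
For $m,R\ge1$, let $J_m(R)$ be the space of functions
\begin{equation}\label{eq:expansion}
 \phi(\tau,z)=\sum_{\substack{n\in\ZZ,\ r\in L'\\ \delta\ne0}}c(n,r)\,W(\delta y)\,q^n\zeta^r,\qquad \delta:=n-Q(r)/m,
\end{equation}
which are invariant in weight $k$ and index $m$ under $\Gamma(R)\ltimes(RL)^2$, and for which each $h_r(\tau):=\sum_n c(n,r)W(\delta y)e(\delta\tau)$ is a Maa\ss\ form. Put $J_m:=J_m(1)$.
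\end{definition}

The function $h_r$ depends only on $r$ modulo $mRL$, and $\phi=\sum_r h_r\,q^{Q(r)/m}\zeta^r$ is the theta decomposition. Thus $J_m$ is the finite dimensional space of cuspidal semi-holomorphic Maa\ss-Jacobi forms, in the sense of \cite{CR16}, of a fixed Casimir eigenvalue. Throughout we assume that
\begin{equation}\label{eq:hypothesis}
 \tfrac12(\kappa-1)\pm\nu\notin\ZZ_{\ge0},\qquad\text{and}\qquad \nu\ne\pm\tfrac14\ \text{ if } N=1 .
\end{equation}
The first condition excludes the parameters of holomorphic forms and of their images under raising operators. The second excludes the parameter of unary theta series. Both hold if $\nu$ is not real. The first also holds if $\kappa<0$ and $\nu=-(\kappa+1)/2$. In that case $y^{\kappa}J_m$ is the space of skew-holomorphic Jacobi cusp forms of weight $N-k$ \cite{Sk90,CR16}.

Let $M:=\ZZ\oplus L\oplus\ZZ$ and $M':=\ZZ\oplus L'\oplus\ZZ$. We equip them with the quadratic form
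\[
 \Delta(T):=Q(r)-nm,\qquad T=(n,r,m),
\]
of signature $(N+1,1)$, and call $\Delta(T)$ the discriminant of $T$. In~\eqref{eq:expansion} we have $\Delta=-m\delta$. Let $G$ be the group of isometries of $M$ which act trivially on $M'/M$ and preserve each component of the cone $\Delta<0$. It contains the involution $\sigma(n,r,m):=(m,r,n)$. This is the group under which the Fourier coefficients of an orthogonal modular form for the discriminant kernel are invariant. If $L=\ZZ$ and $Q(\lambda)=\lambda^2$, it is $\mathrm{PGL}_2(\ZZ)$ acting on binary quadratic forms.

\begin{definition}
A sequence $(\phi_m)_{m\ge1}$ of forms $\phi_m\in J_m$ with coefficients $c_m(n,r)$ is a \emph{symmetric family} if there is a $G$-invariant function $a$ on $\{T\in M':\Delta(T)>0\}$ such that $a(n,r,m)=c_m(n,r)$ whenever $m\ge1$ and $\Delta(n,r,m)>0$.
\end{definition}

The index raising operators are defined as in \cite[\S4]{EZ85}:
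\[
 (\phi|V_l)(\tau,z):=l^{-1}\sum_{dd'=l}d^{k}\sum_{b\bmod d'}\phi\Bigl(\frac{d\tau+b}{d'},dz\Bigr).
\]
The proof that $V_l$ multiplies the index by $l$ uses only the transformation law. Each substitution multiplies $\delta$ by $d/d'$, so it preserves the shape of~\eqref{eq:expansion}. Therefore $V_l$ maps $J_m$ to $J_{lm}$ and acts on coefficients by the usual formula. For $\phi\in J_1$, the coefficient of $\phi|V_m$ at $(n,r)$ is
\begin{equation}\label{eq:maass}
 \sum_{d\ge1,\ T/d\,\in M'} d^{k-1}\,c(nm/d^2,\,r/d),\qquad T=(n,r,m).
\end{equation}
Here $c(nm/d^2,r/d)$ depends only on $\Delta(T/d)$ and the class of $T/d$ in $M'/M$. So $(\phi|V_m)_{m\ge1}$ is a symmetric family, the \emph{Saito-Kurokawa lift} of $\phi$.

We now state the main results. Their proofs occupy the remaining sections.

\begin{theorem}\label{thm:main}
Let $L$ be any positive definite even lattice, and assume~\eqref{eq:hypothesis}. Then every symmetric family satisfies
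\[
 \phi_m=\phi_1|V_m\qquad\text{for all } m\ge1 .
\]
In particular, $(\phi_m)\mapsto\phi_1$ is an isomorphism from the space of symmetric families onto $J_1$.
\end{theorem}

It follows that the coefficients of negative discriminant are $G$-invariant as well, and that all coefficients grow at most polynomially in $|\Delta(T)|$. The divisor sums~\eqref{eq:maass} are those that occur in the Fourier expansions of theta lifts; see \cite[Theorem~7.1]{Bo98}.

For $\kappa<2$, a semi-holomorphic harmonic Maa\ss-Jacobi form of weight $k$ and index $m$ with cuspidal shadow \cite[Section~4]{CR16} has an expansion
\[
 \sum_{\delta\gg-\infty}c^+(n,r)\,q^n\zeta^r+\sum_{\delta<0}c^-(n,r)\,\Gamma(1-\kappa,4\pi|\delta|y)\,q^n\zeta^r .
\]
The first sum is its mock Jacobi form. The form is weakly holomorphic if the second sum vanishes.

\begin{corollary}\label{cor:mock}
Let $\kappa<2$, and if $N=1$ let $k\le0$. For each $m\ge1$ let $\psi_m$ be a semi-holomorphic harmonic Maa\ss-Jacobi form of weight $k$ and index $m$ with cuspidal shadow. Suppose that the coefficients $c^-_m(n,r)$ are the values of a $G$-invariant function of $(n,r,m)$. Then $\psi_m-\psi_1|V_m$ is weakly holomorphic for every $m$.
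\end{corollary}

\begin{remark}
The first condition in~\eqref{eq:hypothesis} cannot be dropped. The square of Igusa's cusp form of weight~$10$ is a nonzero Siegel modular form whose first Fourier-Jacobi coefficient vanishes.
\end{remark}

\section{Fourier coefficients in residue classes}
\label{sec:coefficients}

We begin with elliptic forms.

\begin{lemma}\label{lem:onesided}
A nonzero Maa\ss\ form has a negative exponent. If $N=1$, its negative exponents do not lie in finitely many square classes.
\end{lemma}

\begin{proof}
For the moment let $h\neq0$ be a cusp form of any weight $\kappa'$, all of whose exponents are positive. Let $\Phi$ be the associated function on the metaplectic group, and let $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ act by right differentiation. The function $-i(X\Phi)\overline{\Phi}$ descends to a bounded continuous function on $\Gamma(R)\backslash\SL_2(\RR)$ for some $R$. On the closed horocycle of height $y$, the operator $X$ acts as $y\partial_x$. So Parseval's identity shows that the mean of this function over the horocycle is nonnegative. These horocycles equidistribute as $y\to0$ \cite{Sa81}, and hence $-i\langle X\Phi,\Phi\rangle\ge0$.

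The symmetric part of $X$ shifts the weight by $\pm2$, and its skew part acts by $i\kappa'/2$. Therefore $-i\langle X\Phi,\Phi\rangle=\frac12\kappa'\|\Phi\|^2$, and $\kappa'\ge0$. The lowering operator reduces the weight by~$2$ and creates no new exponents, so some power of it annihilates $h$. The last nonzero iterate is a holomorphic cusp form of weight $\kappa'-2j$ with $j\in\ZZ_{\ge0}$. Its spectral parameter is $\pm(\kappa'-2j-1)/2$. For $\kappa'=\kappa$ this contradicts~\eqref{eq:hypothesis}, which proves the first statement.

Now let $N=1$. Suppose that the numbers $-\delta$, for $\delta$ a negative exponent of $h$, lie in finitely many square classes. If $h$ has a positive exponent $\delta_0$, choose a large prime $\ell$ modulo which these classes are residues and $-\delta_0$ is not. The part of $h$ on which $\bigl(\frac{-\delta}{\ell}\bigr)=-1$ is nonzero and has only positive exponents, contrary to the first statement. Thus all exponents of $h$ are negative.

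Apply the first part of the proof to $y^{\kappa}\overline h$. We obtain a nonzero holomorphic form of half-integral weight supported on finitely many square classes. By a theorem of Vign\'eras \cite{Vi77}, such a form has weight $\frac12$ or $\frac32$. Then $\nu=\pm\frac14$, which is excluded.
\end{proof}

Set $B:=8\,|L'/L|$. If $N=1$ we take $L=\ZZ$ and $Q(\lambda)=t\lambda^2$, with $t\ge1$.

\begin{definition}
A rational number $\Delta$ is \emph{admissible} if it is positive and, in case $N=1$, is not a square times a product of primes dividing $B$. A vector of $M'$ is admissible if its discriminant is.
\end{definition}

Given a modulus $A$ and a residue $u$, let $P_{u,A}\phi$ be the part of~\eqref{eq:expansion} with $n\equiv u\pmod A$. It is a linear combination of the translates $\phi(\tau+j/A,z)$. So $P_{u,A}$ maps $J_m(R)$ to $J_m(RA^2)$.

\begin{proposition}\label{prop:sieve}
Let $\phi\in J_m(R)$ be nonzero, let $A$ be prime to $R$, and let $u$ be a unit modulo $A$. Then $c(n,r)\ne0$ for some admissible $(n,r,m)$ with $n\equiv u\pmod A$.
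\end{proposition}

\begin{proof}
By Lemma~\ref{lem:onesided}, applied to the components $h_r$ of $P_{u,A}\phi$, it suffices to prove that $P_{u,A}\phi\ne0$. We use the Petersson product normalized by the volume. It is independent of the level and invariant under $\SL_2(\QQ)$.

Put $g_j:=\left(\begin{smallmatrix}1&Rj/A\\0&1\end{smallmatrix}\right)$. Since $P_{u,A}$ is an orthogonal projection,
\[
 \|P_{u,A}\phi\|^2=\frac1A\sum_{j\bmod A}e(-uRj/A)\,\langle\phi|g_j,\phi\rangle .
\]
If $j$ has order $d$ in $\ZZ/A\ZZ$, then $dg_j$ is a primitive integral matrix of determinant $d^2$, congruent to $d$ times the identity modulo $R$. All such matrices lie in one double coset of $\Gamma(R)$ \cite[Lemma~3.29]{Sh71}. Hence $\langle\phi|g_j,\phi\rangle$ depends only on $d$, and $\|P_{u,A}\phi\|$ is the same for all units $u$.

Suppose that this common value is zero. Then $\phi$ is annihilated by the product of the operators $1-P_{0,p}$ over the primes $p\mid A$. Apply these one at a time. We find a prime $p$, a level $R'$ prime to $p$, and a nonzero $\phi'\in J_m(R')$ which is invariant under $\tau\mapsto\tau+1/p$.

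The group generated by $\Gamma(R')$ and this translation contains an element of trace $2+R'/p$, no positive power of which is integral. So it contains $\Gamma(R')$ with infinite index and is not discrete. Being Zariski dense, it is dense in $\SL_2(\RR)$. Thus $\phi'$ is invariant under $\SL_2(\RR)$. Invariance under translations of $\tau$ forces $n=0$ in its expansion. Invariance under diagonal matrices shows that all real multiples of vectors in $L$ are periods in $z$, which forces $r=0$. But~\eqref{eq:expansion} has no term with $n=0$ and $r=0$, a contradiction.
\end{proof}

\section{The Maa\ss\ relations}
\label{sec:relations}

Fix a symmetric family $(\phi_m)$ with invariant function $a$. A vector of $M'$ is \emph{primitive} if it lies in $pM'$ for no prime $p$.

\begin{proposition}\label{prop:local}
Let $T=(n,r,m)$ and $T'=(n',r',m')$ be primitive and admissible, with $\Delta(T)=\Delta(T')$ and $r-r'\in L$. If $mm'$ is the square of a unit modulo $B$, then $a(T)=a(T')$.
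\end{proposition}

Here $m$ and $m'$ may have either sign. We treat $N\ge2$ first. The case $N=1$ is the subject of Section~\ref{sec:hecke}.

\begin{proof}[Proof of Proposition~\ref{prop:local} for $N\ge2$]
We show that $T'\in GT$. Let $K_p$ be the group of elements of $\SO(M\otimes\ZZ_p)$ acting trivially on $(M'/M)\otimes\ZZ_p$. For $\lambda\in L_p:=L\otimes\ZZ_p$ and $v\in\ZZ_p^\times$, it contains the maps
\[
 E_\lambda(n,r,m):=\bigl(n+(r,\lambda)+mQ(\lambda),\,r+m\lambda,\,m\bigr),\qquad
 D_v(n,r,m):=(n/v,\,r,\,vm),
\]
and $\sigma E_\lambda\sigma$. The spinor norm of $D_v$ is $v$, and that of the other two is trivial. We claim that for each $p$ some $g_p\in K_p$ of trivial spinor norm maps $T$ to $T'$.

If $p\mid B$, then $m'/m$ is a square in $\ZZ_p^\times$, and we take $g_p=E_{(r'-r)/m'}D_{m'/m}$. If $p\nmid B$, then $p$ is odd and $L_p$ is unimodular. As $T$ is primitive, $m+(r,\lambda)+nQ(\lambda)$ is a unit for some $\lambda$. After applying $\sigma E_\lambda\sigma$, we can therefore move $T$ to $(-\Delta(T),0,1)$ by the maps above. The same holds for $T'$. The resulting element has a unit as spinor norm. We correct it by an element of $\SO(L_p)$. This group fixes $(-\Delta(T),0,1)$, and all units occur as its spinor norms because $N\ge2$. This proves the claim.

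The rational space $T^\perp$ has signature $(N,1)$, so it is indefinite of dimension at least~$3$. Hence every rational square class is a spinor norm on $T^\perp$, and its spin group satisfies strong approximation \cite[101:8 and 104:4]{OM63}. By the first fact and Witt's theorem, some rational rotation $g$ of trivial spinor norm maps $T$ to $T'$. For the almost all $p$ with $g\in K_p$, replace $g_p$ by $g$.

Each $g^{-1}g_p$ fixes $T$ and has trivial spinor norm. Strong approximation gives a rational rotation $g'$ of $T^\perp$ of trivial spinor norm such that $gg'\in K_p$ for all $p$. The element $gg'$ lies in the identity component of the real orthogonal group. So it belongs to $G$, and it maps $T$ to $T'$.
\end{proof}

The dependence on $m$ that is left in Proposition~\ref{prop:local} is removed by modularity.

\begin{proposition}\label{prop:independent}
If $(n,r,m)$ is primitive and admissible and $m$ is prime to $B$, then $a(n,r,m)=c_1(nm,r)$.
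\end{proposition}

\begin{proof}
Let $\Delta$ be admissible, and let $\rho\in L'/L$ satisfy $Q(\rho)\equiv\Delta\pmod 1$. Call a prime $\ell\nmid B$ \emph{good} for $\Delta$ if $\Delta$ is a nonzero value of $Q$ modulo $\ell$. Each unit class $u$ modulo $B$ contains good primes. For $N\ge2$ this is because almost all primes are good, and for $N=1$ it follows from admissibility and Dirichlet's theorem.

Given a good prime $\ell\equiv u$ and any $r_0\in\rho$, choose $r\equiv r_0\pmod{BL}$ with $Q(r)\equiv\Delta\pmod\ell$. Then
\[
 T:=\bigl((Q(r)-\Delta)/\ell,\ r,\ \ell\bigr)
\]
is primitive of discriminant $\Delta$. Put $b(\Delta,\rho,u):=a(T)$. By Proposition~\ref{prop:local}, this is the value of $a$ at every primitive vector with these three invariants, and it depends only on the square class of $u$. For a real character $\chi$ modulo $B$ set
\[
 b_\chi(\Delta,\rho):=\sum_u\chi(u)\,b(\Delta,\rho,u).
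\]
It suffices to show that $b_\chi=0$ for $\chi\ne1$. For then $b$ is independent of $u$, and it can be evaluated at a vector with last coordinate~$1$.

Suppose that $w:=Q(r_0)-\Delta$ is prime to $B$. The first coordinate of $T$ is congruent to $w/u$ modulo $B$, so $a(T)=a(\sigma T)$ gives $b(\Delta,\rho,u)=b(\Delta,\rho,wu)$. Therefore
\begin{equation}\label{eq:support}
 b_\chi\bigl(Q(r)-w,\,r+L\bigr)=0\qquad\text{if $\chi(w)=-1$ and $Q(r)-w$ is admissible.}
\end{equation}

Now fix $\chi\neq1$ and a pair $(\Delta_0,\rho_0)$. For each $u$ choose a prime $\ell_u\equiv u$ which is good for $\Delta_0$, and let $R$ be the product of these primes. The function
\[
 \phi_{\ell_u}(\ell_u\tau,z)=\sum_{n,r}c_{\ell_u}(n,r)\,W\bigl((n\ell_u-Q(r))y\bigr)\,q^{n\ell_u}\zeta^r
\]
lies in $J_1(\ell_u)$. Define
\[
 \psi:=\sum_u\chi(u)\,P_{R,R^2}\bigl(\phi_{\ell_u}(\ell_u\tau,z)\bigr)\in J_1(R^5).
\]
If $w\equiv R\pmod{R^2}$, then all the vectors $(w/\ell_u,r,\ell_u)$ are primitive. So the coefficient of $\psi$ at an admissible $(w,r,1)$ is $b_\chi(Q(r)-w,r+L)$ for such $w$, and zero for other $w$. By~\eqref{eq:support}, these coefficients vanish on a unit class of $w$ modulo $B$. Proposition~\ref{prop:sieve} gives $\psi=0$.

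By Hensel's lemma there is an $r\in\rho_0$ with $Q(r)-\Delta_0\equiv R\pmod{R^2}$. Hence $b_\chi(\Delta_0,\rho_0)$ is a coefficient of $\psi$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting the lift of $\phi_1$, we may assume that $\phi_1=0$. Fix $m$, and let $(n,r,m)$ be admissible with $n\equiv1\pmod{mB}$. Then $(m,r,n)$ is primitive and its last coordinate is prime to $B$. By Proposition~\ref{prop:independent},
\[
 c_m(n,r)=a(m,r,n)=c_1(nm,r)=0 .
\]
Proposition~\ref{prop:sieve} now shows that $\phi_m=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mock}]
Put $\phi_m:=m^{-1}y^2\partial_{\overline\tau}\psi_m$. Since the shadow is cuspidal, this is a Maa\ss-Jacobi cusp form of weight $k-2$ and parameter $(1-\kappa)/2$. This weight and parameter satisfy~\eqref{eq:hypothesis}. The corresponding function $W(v)$ is a multiple of $|v|^{2-\kappa}e^{4\pi v}$ for $v<0$.

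Differentiating the incomplete gamma function, we find that the coefficients of $\phi_m$ are $c_m^-(n,r)/\Delta(n,r,m)$, up to a nonzero constant independent of $m$. So $(\phi_m)$ is a symmetric family. Theorem~\ref{thm:main}, applied in weight $k-2$, gives
\[
 c_m^-(n,r)=\sum_{d} d^{k-3}\,d^2\,c_1^-(nm/d^2,r/d),
\]
with $d$ as in~\eqref{eq:maass}. Thus $\psi_m$ and $\psi_1|V_m$ have the same non-holomorphic part.
\end{proof}

\section{Hecke operators in rank 1}
\label{sec:hecke}

It remains to prove Proposition~\ref{prop:local} for $L=\ZZ$ and $Q(\lambda)=t\lambda^2$. Write $r=b/2t$ with $b\in\ZZ$, and index Fourier coefficients by $(n,b)$. Identify $T=(n,r,m)$ with the binary form
\[
 [n,b,tm]:=nx_1^2+bx_1x_2+tmx_2^2,
\]
whose discriminant is $D=b^2-4tnm=4t\Delta(T)$. Let $\Gamma^0(t)\subseteq\SL_2(\ZZ)$ consist of the matrices with upper right entry divisible by $t$. It acts on these forms through $G$.

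Let $\cF$ be the space of $\Gamma^0(t)$-invariant functions $a$ on the forms with $D>0$ such that, for each $m\ge1$, the values $a([n,b,tm])$ are the coefficients of positive discriminant of some $\phi_m\in J_m$. By Lemma~\ref{lem:onesided}, $a$ determines $\phi_m$. We extend $a$ by zero to non-integral forms. We do not assume that $\cF$ has finite dimension.

\subsection{The operators}

Let $p\nmid 2t$ be prime. A sublattice $Y\subseteq\ZZ^2$ of $p$-power index has a positively oriented basis whose second vector lies in $t\ZZ\oplus\ZZ$. Such a basis is unique up to $\Gamma^0(t)$. We use it to regard the restriction $T|_Y$ as a form of the above kind. Let $\iota(T)$ be the number of zeros of $T$ on $\mathbb P^1(\mathbb F_p)$. Following the classical formulas \cite{An74}, define
\begin{align*}
 (\sT_pa)(T)&:=a(pT)+p^{k-2}\sum_Y a(p^{-1}T|_Y)+p^{2k-3}a(p^{-1}T),\\
 (\sS_pa)(T)&:=\sum_Y\bigl(a(T|_Y)+p^{2k-3}a(p^{-2}T|_Y)\bigr)+p^{k-2}\bigl(\iota(T)-1\bigr)a(T),
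\end{align*}
where $Y$ runs over the sublattices of index $p$. The operators $\sT_p$ for different primes commute.

\begin{lemma}
The operators $\sT_p$ and $\sS_p$ preserve $\cF$.
\end{lemma}

\begin{proof}
Invariance under $\Gamma^0(t)$ is clear. The forms $T|_Y$ are $[p^2n,pb,tm]$ and the forms $[n_j,pb_j,p^2tm]$ for $j\bmod p$, where $n_j:=n+jb+j^2tm$ and $b_j:=b+2jtm$.

Let $U_p\colon J_m\to J_{p^2m}$ be the substitution $z\mapsto pz$. For $\phi\in J_{p^2m}$, the function $\phi(\tau,z/p)$ is invariant in index $m$ under $\SL_2(\ZZ)\ltimes(p\ZZ)^2$. Summing its translates by $(\ZZ/p\ZZ)^2$ and dividing by $p$, we obtain a form $\phi|U_p^*\in J_m$ with coefficients $\sum_jc(n_j,pb_j)$.

Since $\phi|V_p$ has coefficients $c(pn,b)+p^{k-1}c(n/p,b/p)$, the operator $\phi|A_p:=p^{-1}\phi|V_p|U_p^*$ from $J_{pm}$ to $J_m$ has coefficients
\[
 c(pn,pb)+p^{k-2}\sum_j c(n_j/p,\,b_j).
\]
Similarly, the operator $\phi|H_p:=\phi|V_p|A_p-(p^{k-1}+p^{k-2})\phi$ on $J_m$ has coefficients
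\begin{equation}\label{eq:jacobihecke}
 c(p^2n,pb)+p^{k-2}\bigl(\#\{j:p\mid n_j\}-1\bigr)c(n,b)+p^{2k-3}\sum_jc(n_j/p^2,\,b_j/p).
\end{equation}
Put $\phi_m:=0$ for $m\notin\ZZ$. Comparing coefficients, we see that the $m^{\text{th}}$ members of $\sT_pa$ and $\sS_pa$ are
\[
 \phi_{pm}|A_p+p^{k-2}\phi_{m/p}|V_p
 \quad\text{and}\quad
 \phi_{p^2m}|U_p^*+p^{2k-3}\phi_{m/p^2}|U_p+\phi_m|H_p+\mathbf 1_{p\mid m}\,p^{k-2}\phi_m .
\]
Both lie in $J_m$.
\end{proof}

Set $s:=p^{-1/2}$. For $p\nmid 2tm$, formula~\eqref{eq:jacobihecke} identifies $H_p$ with the usual self-adjoint Hecke operator on Jacobi forms \cite[\S4]{EZ85}. Under the theta decomposition it is the Hecke operator of half-integral weight \cite{BS98}.

We need one fact about its spectrum. As $\nu\ne\pm\frac14$, no unary theta series contributes to $J_m$. By the Shimura correspondence \cite{Wa80}, each eigenvalue $\alpha$ of $p^{3/2-k}H_p$ is therefore, up to sign, the normalized Hecke eigenvalue of a cuspidal representation of $\mathrm{PGL}_2$ unramified at $p$. The local component is generic and unitary, so by \cite{JS81}
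\begin{equation}\label{eq:bound}
 \alpha\in\RR,\qquad |\alpha|<s+s^{-1}.
\end{equation}

\subsection{Class group characters}

Let $D>0$ be a non-square, and let $\beta\bmod 2t$ satisfy $\beta^2\equiv D\pmod{4t}$. Let $\cQ(D,\beta)$ be the set of forms $[n,b,tm]$ of discriminant $D$ with $b\equiv\beta\pmod{2t}$ and $\gcd(n,b,tm)=1$. The natural map from $\cQ(D,\beta)/\Gamma^0(t)$ to the group $\mathrm{Cl}(D)$ of proper classes of primitive forms is a bijection \cite[Section~I.1]{GKZ87}.

For any form $T$ of positive discriminant $D_T$, define $e_T\in\cF^*$ by $e_T(a):=D_T^{(3-2k)/4}a(T)$. For a character $\Lambda$ of $\mathrm{Cl}(D)$ put
\[
 u(D,\beta,\Lambda):=\sum_{T\in\cQ(D,\beta)/\Gamma^0(t)}\Lambda(T)^{-1}e_T .
\]
Call $p$ \emph{split} for $D$ if $p\nmid2t$ and $\chi_D(p):=\bigl(\frac Dp\bigr)=1$. Such a prime is represented by a class $\mathfrak p$ and by its inverse. Every class represents infinitely many split primes.

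\begin{proposition}\label{prop:tower}
Suppose that $u:=u(D,\beta,\Lambda)$ is nonzero, and let $p$ be split for $D$. Then $\Lambda(\mathfrak p)=\pm1$. Moreover, $u$ is a finite sum of eigenvectors of the transpose of $\sT_p$, whose eigenvalues are real, nonzero, and of sign $\Lambda(\mathfrak p)$.
\end{proposition}

\begin{proof}
Write $\sT$ and $\sS$ for the transposes of $p^{3/2-k}\sT_p$ and $p^{3/2-k}\sS_p$, and put $\eta:=\Lambda(\mathfrak p)+\Lambda(\mathfrak p)^{-1}$. For $T\in\cQ(D,\beta)$, let $\Omega_T$ be the set of lines in $\mathbb P^1(\ZZ_p)$ on which $T$ takes unit values. A line $v\in\Omega_T$ determines lattices $Y_j(v):=\ZZ^2\cap(v+p^j\ZZ_p^2)$ of index $p^j$. Let $u_{i,j}\in\cF^*$ be obtained from $u$ by replacing each $e_T$ with the mean of $e_{p^iT|_Y}$ over the lattices $Y=Y_j(v)$. Set $F_i(X):=\sum_{j\ge0}u_{i,j}X^j$. We compute $F_0$ in two ways.

\emph{The Jacobi recursion.} Over $\ZZ_p$ the form $T$ is equivalent to $x_1x_2$, and this identifies $\Omega_T$ with $\ZZ_p^\times$. Since $D$ is a positive non-square, $T$ has an automorph of infinite order in $\Gamma^0(t)$. It acts on $\ZZ_p^\times$ as multiplication by an element of infinite order. The closure of the powers of this element is an open subgroup. For every $j$, the $\Gamma^0(t)$-class of $T|_{Y_j(v)}$ depends only on the coset of $v$ modulo this subgroup. There are finitely many cosets, and they do not depend on $j$.

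Each coset contains the line through a primitive vector in $t\ZZ\oplus\ZZ$ at which $T$ is positive. Take this as second basis vector. Then $T$ becomes $[n,b,tm]$ with $m>0$ and $p\nmid m$, and $T|_{Y_j(v)}=[p^{2j}n,p^jb,tm]$.

Consider an eigenform of $p^{3/2-k}H_p$ in $J_m$ with eigenvalue $\alpha$, and put $w_j:=p^{j(3/2-k)}c(p^{2j}n,p^jb)$. By~\eqref{eq:jacobihecke}, we have $w_1+sw_0=\alpha w_0$, and $w_{j+1}+w_{j-1}=\alpha w_j$ for $j\ge1$. Decompose the finitely many spaces $J_m$ involved into eigenspaces. We obtain a finite sum
\begin{equation}\label{eq:firstrecursion}
 F_0(X)=\sum_\alpha\frac{1-sX}{1-\alpha X+X^2}\,v_\alpha,\qquad v_\alpha\in\cF^*,
\end{equation}
over distinct numbers $\alpha$ satisfying~\eqref{eq:bound}. In particular, $u=\sum_\alpha v_\alpha$.

\emph{The Siegel recursion.} For $j\ge1$, the sublattices of index $p$ in $Y_j(v)$ are $pY_{j-1}(v)$ and $p$ lattices of the form $Y_{j+1}(v')$. For $j=0$ there are $p-1$ lattices of the form $Y_1(v')$. On the other two, $T$ restricts to $p$ times a form in $\cQ(D,\beta)$ of class $T\mathfrak p^{\pm1}$. Also, $\iota(T|_{Y_j(v)})$ is $2$ for $j=0$ and $1$ for $j\ge1$. The definitions of the operators thus give, for $j\ge1$,
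\begin{align*}
 \sT u_{0,0}&=u_{1,0}+s\eta u_{0,0},\\
 \sT u_{0,j}&=u_{1,j}+su_{1,j-1},\\
 \sT u_{1,0}&=u_{2,0}+s\bigl(\eta u_{1,0}+(p-1)u_{0,1}\bigr)+u_{0,0},\\
 \sT u_{1,j}&=u_{2,j}+s\bigl(u_{2,j-1}+pu_{0,j+1}\bigr)+u_{0,j},\\
 \sS u_{0,0}&=\eta u_{1,0}+(p-1)u_{0,1}+su_{0,0},\\
 \sS u_{0,j}&=u_{2,j-1}+pu_{0,j+1}+u_{0,j-1}.
\end{align*}
Put $K:=\eta u_{1,0}+(p-1)u_{0,1}+p\sum_{j\ge1}u_{0,j+1}X^j$, so that $XK-pF_0$ is a polynomial. The six relations become
\begin{align*}
 \sT F_0&=(1+sX)F_1+s\eta u,\\
 \sT F_1&=(1+sX)F_2+sK+F_0,\\
 \sS F_0&=XF_2+K+XF_0+su .
\end{align*}
The last two give $(1+sX)\sS F_0-X\sT F_1=K+sX^2F_0+s(1+sX)u$. Multiply this by $X(1+sX)$, and use the first relation to eliminate $F_1$. The result is
\begin{equation}\label{eq:secondrecursion}
 \Theta(X)F_0(X)=s\eta X^2\,\sT u+(1+sX)P(X),
\end{equation}
where $P$ is a polynomial with coefficients in $\cF^*$ and
\[
 \Theta(X):=(1+sX)(p+sX^3)-X(1+sX)^2\,\sS+X^2\,\sT^2 .
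\]

\emph{Comparison.} The denominators in~\eqref{eq:firstrecursion} are pairwise coprime. By~\eqref{eq:bound} they are also prime to $1\pm sX$. So~\eqref{eq:secondrecursion} shows that
\begin{equation}\label{eq:divisible}
 \Theta(X)v_\alpha\equiv0\pmod{1-\alpha X+X^2}.
\end{equation}
Modulo this quadratic polynomial, $X$ is invertible and $(1+sX)^2/X\equiv\alpha+2s+(s^2-1)X$. Hence $X(1+sX)^2$ and $X^2$ are linearly independent there. It follows that~\eqref{eq:divisible} determines $\sS v_\alpha$ and $\sT^2v_\alpha$ uniquely in terms of $v_\alpha$.

To find them, put $Z:=sX$, so that
\[
 p^{-1}\Theta=(1+Z)(1+Z^3)-sZ(1+Z)^2\,\sS+Z^2\,\sT^2 .
\]
Every palindromic quartic in $Z$ with constant term~$1$ arises from this expression by substituting scalars for $\sS$ and $\sT^2$. One such quartic is
\[
 (1-\alpha Z/s+Z^2/s^2)(1-\alpha sZ+s^2Z^2),
\]
and it is divisible by $1-\alpha X+X^2$. By uniqueness, $\sS$ and $\sT^2$ act on $v_\alpha$ by the corresponding scalars. Setting $Z=-1$ gives
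\[
 \sT^2v_\alpha=\mu_\alpha^2v_\alpha,\qquad\text{where }\mu_\alpha:=\alpha+s+s^{-1}>0 .
\]

Now evaluate~\eqref{eq:secondrecursion} at $X=-1/s$. There $\Theta=p\sT^2$ and $F_0=\sum_\alpha 2s\mu_\alpha^{-1}v_\alpha$, so
\[
 2\sum_\alpha\mu_\alpha v_\alpha=\eta\sum_\alpha\sT v_\alpha .
\]
The numbers $\mu_\alpha^2$ are distinct, and $\sT$ preserves the eigenspaces of $\sT^2$. Hence $\eta\sT v_\alpha=2\mu_\alpha v_\alpha$ for each $\alpha$. Applying this twice to a nonzero $v_\alpha$ gives $\eta^2=4$. Thus $\Lambda(\mathfrak p)=\pm1$ and $\sT v_\alpha=\Lambda(\mathfrak p)\mu_\alpha v_\alpha$.
\end{proof}

So only real characters $\Lambda$ contribute. By Gauss's genus theory, each of these is given by a real Dirichlet character $\chi$ modulo $D$: we have $\Lambda(T)=\chi(v)$ for any value $v$ of $T$ prime to $D$. In particular, $\Lambda(\mathfrak p)=\chi(p)$. The character $\chi\chi_D$ gives the same $\Lambda$.

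\begin{lemma}\label{lem:genus}
If $u(D,\beta,\Lambda)\ne0$, then $\chi$ or $\chi\chi_D$ has conductor dividing $B$.
\end{lemma}

\begin{proof}
Let $D_1$ be the product of the primes which divide $D$ but not $B$. If the lemma fails, then neither conductor is prime to $D_1$. Choose $T=[n,b,tm]\in\cQ(D,\beta)$ with $m$ positive and prime to $D_1$. Choose a unit $n_0$ modulo $tmD_1$ such that $n_0tm$ is a non-residue modulo each prime factor of $D_1$.

By Proposition~\ref{prop:sieve}, the admissible coefficients $c(n',b')$ with $n'\equiv n_0$ span the dual of $J_m$. Hence $e_T$ is a finite linear combination of the corresponding functionals $e_{T'}$. Each form $T'=[n',b',tm]$ has coprime coefficients, and its discriminant is a positive non-square prime to $D_1$.

Expand $e_T$ and the $e_{T'}$ in characters. This expresses $u:=u(D,\beta,\Lambda)$ as a finite linear combination of nonzero functionals $u':=u(D',\beta',\Lambda')$. For each of them, either $(D',\beta')=(D,\beta)$ and $\Lambda'\neq\Lambda$, or $D'$ is prime to $D_1$. Let $\chi'$ be a Dirichlet character giving $\Lambda'$.

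In both cases there is a prime $p$, split for $D$ and for $D'$, with $\chi(p)\ne\chi'(p)$. In the first case this is clear. In the second case, if there were no such prime, Dirichlet's theorem would put $\chi\chi'$ in the group generated by $\chi_D$ and $\chi_{D'}$. Then $\chi$ or $\chi\chi_D$ would have conductor dividing $D'$, and hence prime to $D_1$.

By Proposition~\ref{prop:tower}, the eigenvalues of the transpose of $\sT_p$ occurring in $u$ and in $u'$ have opposite signs. So some polynomial in this operator fixes $u$ and annihilates $u'$. These operators commute with one another. Their product therefore fixes $u$ and annihilates every $u'$. This gives $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $N=1$]
The function $a$ belongs to $\cF$. The forms $\sigma T=[m,b,tn]$ and $\sigma T'=[m',b',tn']$ have coprime coefficients, because $T$ and $T'$ are primitive and $mm'$ is prime to $t$. By admissibility their common discriminant $D$ is not a square. So they lie in the same set $\cQ(D,\beta)$.

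By Lemma~\ref{lem:genus}, the restriction of $a$ to this set is a linear combination of characters $\Lambda$ given by real Dirichlet characters $\chi$ of conductor dividing $B$. The form $\sigma T$ takes a value which is prime to $D$ and congruent to $m$ modulo $B$, and similarly for $\sigma T'$. Hence
\[
 \Lambda(\sigma T)=\chi(m)=\chi(m')=\Lambda(\sigma T')
\]
for each such $\Lambda$. It follows that $a(T)=a(\sigma T)=a(\sigma T')=a(T')$.
\end{proof}

\end{document}
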